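\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GamL}{{\rm \Gamma L}}
\newcommand{\POm}{{\rm P}\Omega}
\newcommand{\Out}{{\rm Out}}
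\newcommand{\soc}{{\rm soc}}

\begin{document}

\title{Smaller exponents for flag-transitive imprimitive $2$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devillers and Praeger proved that a flag-transitive point-imprimitive $2$-$(v,k,\la)$ design has $k=O(\la^3)$ and $v=O(\la^6)$, and asked for better bounds. We show that $k\leq\la^{3/2+o(1)}$ and $v\leq\la^{2+o(1)}$, with no further assumption on the design or the group. The proof uses the classification of the finite simple groups. Known examples show that neither exponent can be smaller than $1$. We do not decide whether $1$ is the true value.
\end{abstract}

\section{Introduction}

A \emph{$2$-$(v,k,\la)$ design} consists of a set $\PP$ of $v$ points and a set of $k$-subsets of $\PP$, called \emph{blocks}, such that any two points lie together in exactly $\la$ blocks. We always assume that $2<k<v$. A group $G$ of automorphisms is \emph{flag-transitive} if it is transitive on incident point-block pairs. It is \emph{point-imprimitive} if it preserves a partition of $\PP$ into more than one part, the parts having more than one point.

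By a theorem of Higman and McLaughlin \cite{HM}, a group with both properties can exist only if $\la\geq2$. Davies \cite{Dav} showed that each value of $\la$ allows only finitely many such designs. Devillers and Praeger \cite[Theorem 1]{DP} made this quantitative, proving that
\begin{equation}\label{eq:DP}
k\leq 2\la^2(\la-1)\qquad\text{and}\qquad v\leq\bigl(2\la^2(\la-1)-2\bigr)^2,
\end{equation}
and they asked \cite[Question 1]{DP} whether these functions can be improved. They later completed the classification for $\la\leq4$ in \cite{DP2}.

More is known for symmetric designs. O'Reilly-Regueiro \cite{Reg} obtained $k\leq\la(\la+1)$. Building on work of Praeger and Zhou \cite{PZ}, Montinaro \cite{Mon} showed that $k\leq\la(\la-3)/2$ apart from known designs with four parameter sets.

In this paper we halve the exponent for $k$ in \eqref{eq:DP} and divide the exponent for $v$ by three. For large $\la$ the result is also stronger than the quadratic bounds just quoted for symmetric designs.

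\begin{theorem}\label{main}
For each $\varepsilon>0$ there is a constant $\la_0$ with the following property. If a $2$-$(v,k,\la)$ design with $\la\geq\la_0$ admits a flag-transitive point-imprimitive group of automorphisms, then
\[
k\leq\la^{3/2+\varepsilon}\qquad\text{and}\qquad v\leq\la^{2+\varepsilon}.
\]
\end{theorem}

\begin{remark}
(a) We have not computed $\la_0$. A weaker improvement valid for every $\la$ is $v<4\la^4(\la+1)$. Indeed, put $z=x(\ell-1)$ in the notation of Lemma~\ref{par} below. By \cite[Lemmas 5 and 6]{DP} we have $z\leq\la-1$, $v<k^2/z$ and $k\leq2\la(z+1)(z+2)$. Hence $k/z\leq2\la^2(\la+1)/(\la-1)$, and we multiply this by the first bound in \eqref{eq:DP}.

(b) The complements of the hyperplanes of ${\rm PG}(2s-1,2)$, $s\geq2$, form flag-transitive point-imprimitive designs with $k=2\la$ and $v=4\la-1$ (see \cite{Dav}). So both exponents are at least $1$.
\end{remark}

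We expect that Theorem~\ref{main} is not best possible, and we have been unable to answer the following.

\begin{question}
Is $v\leq\la^{1+o(1)}$ for all flag-transitive point-imprimitive $2$-designs?
\end{question}

The proof combines two facts. Every block meets more than half of the parts of an invariant partition, and in a counterexample all nontrivial subdegrees have a common divisor larger than $v^{1/4}$. The induced designs on a part and on the set of parts come from \cite{CZ,DP2}. Exploiting a common divisor of the subdegrees is the standard method for flag-transitive linear spaces, as in \cite{Saxl}.

Section~\ref{designs} contains the counting arguments and fixes our asymptotic notation. In Section~\ref{groups} we study groups whose subdegrees have a large common divisor. Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Preliminary results on designs}\label{designs}

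Let $G$ be flag-transitive on a $2$-$(v,k,\la)$ design with $b$ blocks, $r$ of them through each point. Let $\CC$ be a nontrivial $G$-invariant partition of $\PP$ into $d$ parts of size $c$. For $\Delta\in\CC$ put $L=G_\Delta^\Delta$ and $D=G^\CC$, and let $K$ be the kernel of $G$ on $\CC$. Write
\[
\theta=\frac r\la=\frac{v-1}{k-1}=\frac\rho\sigma\qquad\text{with }\gcd(\rho,\sigma)=1.
\]

Call a transitive action \emph{$\rho$-divisible} if $\rho$ divides the length of every orbit of a point stabiliser on the remaining points. The degree is then $1$ modulo $\rho$. The property passes to the action of the stabiliser of a block of imprimitivity on that block. As the block has size prime to $\rho$, it also passes to the action on the block system. A transitive normal subgroup of index $j$ is $\rho/\gcd(\rho,j)$-divisible.

\begin{lemma}\label{par}
There is an integer $\ell\geq2$ such that each block meets $m=k/\ell$ parts in $\ell$ points each and misses the other $n=d-m$ parts. Put $x=d-1-\ell n$ and $h=\gcd(c,\ell)$.
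\begin{enumerate}[\rm(i)]
\item $(c-1)/(\ell-1)=(d-1)/x=\theta$ and $xc=\ell(m-1)$. In particular $x\geq1$, $n\geq1$ and $m>d/2$.
\item $G$ is $\rho$-divisible on $\PP$.
\item $\la\geq v/\theta^2$ and $k^2<2\la v$.
\item $c/h$ divides $m-1$, $\ell/h$ divides $x$, $\gcd(m,d)$ divides $x+1$, and $\gcd(k,\rho)$ divides $x+\ell$.
\item If $c$ is a power of a prime $p$, then $p\nmid m$ and $\la\geq\sigma m/\bigl(\gcd(m,d)\gcd(m,\rho)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of $\ell$ and the equations in (i) are in \cite[Lemma 5]{DP}. They give $0<x<d-1$, so $0<\ell n<d$.

If $\Gamma\neq\{\al\}$ is a $G_\al$-orbit and $B$ is a block containing $\al$, then $r|B\cap\Gamma|=\la|\Gamma|$, which gives (ii). Part (iii) follows from Fisher's inequality $k\leq r=\la\theta$ together with $v<k\theta<2v$. Part (iv) follows from $xc=\ell(m-1)$, $x+1=d-\ell(d-m)$ and $k=xc+\ell\equiv x+\ell\pmod\rho$.

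In (v), $p$ divides $c/h$ and hence $m-1$. As $m$ divides $bk=vr=cd\rho(\la/\sigma)$, it divides $d\rho(\la/\sigma)$.
\end{proof}

The \emph{support} of a block $B$ is the set $S$ of parts that it meets. Any two parts are met by $\la c^2/\ell^2$ blocks, so the distinct supports form a $2$-design on $\CC$ on which $D$ is flag-transitive. Let $b_1=|D:D_S|$ be their number. Fisher's inequality and a covering argument give
\begin{equation}\label{eq:supp}
b_1\geq d,\qquad |D_\Delta|\geq m,\qquad\text{and}\qquad b_1\leq b\ell/c\ \text{ if $K$ is transitive on $\Delta$}.
\end{equation}

The next lemma is of the same kind as the exclusion of product actions in \cite{LZZ}.

\begin{lemma}\label{prod}
$D$ is not contained in ${\rm S}_t\wr{\rm S}_2$ acting in product action on $d=t^2$ points.
\end{lemma}

\begin{proof}
Otherwise a support $S$ is the edge set of an edge-transitive subgraph of $K_{t,t}$. Discard the isolated vertices, say $n_1$ on one side and $n_2$ on the other. The remaining graph has isomorphic components and more than $t^2/2$ edges. So it is connected, and the valency is constant on each side.

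Counting in the design of supports, each edge of $S$ meets $2(t-1)(m-1)/(d-1)$ other edges of $S$. Thus
\[
\frac m{t-n_1}+\frac m{t-n_2}=\frac{2(m+t)}{t+1}.
\]
If $n_1+n_2=0$ then $m=d$. If $n_1+n_2=1$ then $m(3t-1)=2t^2(t-1)$, so $3t-1$ divides $2(t-1)$. If $n_1+n_2\geq2$ then the left side is at least $2m/(t-1)$, so $2m\leq t(t-1)$. All three are impossible.
\end{proof}

Suppose now that $G$ preserves a second partition $\CC'$, each part of which meets each part of $\CC$ in one point. Then $\PP=\CC'\times\CC$ and $G\leq D'\times D$, where $D'=G^{\CC'}$. Let $z$ be the index of $G$ in $D'\times D$; it is the order of a common quotient of $D'$ and $D$.

Let a block $B$ have support $S'$ in $\CC'$, with $|S'|=m'$. Let $H'$ and $H$ be the projections of $G_B$ to $D'$ and $D$. Put $R'=G_B\cap(D'\times1)$ and $Y=H'/R'$. Then $Y$ is also a quotient of $H$.

\begin{lemma}\label{grid}
In this situation $b=|D':H'|\,|D:H|\,|Y|/z$, with $|D':H'|\geq c$ and $|D:H|\geq d$. The $R'$-orbits in $S'$ have length dividing $\ell$. Their number exceeds $c/(2\ell)$ and divides both $m'$ and $|Y|$.
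\end{lemma}

\begin{proof}
We have $|G_B|=|H'||H|/|Y|$, and the two inequalities come from \eqref{eq:supp}. The group $H'$ is transitive on $S'$, where $m'>c/2$. Its normal subgroup $R'$ preserves the $\ell$-subset of $S'$ given by $B\cap\Delta$, for $\Delta\in S$.
\end{proof}

From now on we consider a sequence of designs with $v\to\infty$, and we pass to subsequences without comment. We use the following notation.
\begin{itemize}
\item $A\lesssim B$ means $A\leq Bv^{o(1)}$, and $A\approx B$ means $A\lesssim B\lesssim A$.
\item $A\ll B$ means $A\leq Bv^{-\eta}$ for some fixed $\eta>0$.
\item A positive integer $A$ is \emph{negligible} if $A\approx1$. Otherwise we may assume $A\gg1$.
\item $A$ \emph{nearly divides} $B$ if $A\approx\gcd(A,B)$.
\end{itemize}
By Lemma~\ref{par}(iii), the bound on $k$ in Theorem~\ref{main} follows from the bound on $v$. So it suffices to derive a contradiction from the following.

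\begin{hypothesis}\label{hyp}
$\la\ll\sqrt v$.
\end{hypothesis}

Under this hypothesis, Lemma~\ref{par} gives, for every nontrivial invariant partition,
\begin{equation}\label{eq:est}
\ell\approx c/\theta,\quad x\approx d/\theta,\quad b\approx\la\theta^2,\quad v\ll\theta^4\leq\rho^4,\quad \rho<c,d\ll\theta^3 .
\end{equation}
In the situation of Lemma~\ref{grid} we have $|Y|\gtrsim\theta$, so $\la\gtrsim v/(\theta z)\geq\sqrt v/z$. Therefore
\begin{equation}\label{eq:z}
z\gg1 .
\end{equation}

\begin{lemma}\label{types}
Assume Hypothesis~\ref{hyp}. Then $L$ and $D$ are primitive, and $D$ is affine or almost simple. The group $L$ is affine, or almost simple, or has socle $T^2$ in product action with $T$ simple and $c\gtrsim\rho^2$.
\end{lemma}

\begin{proof}
Suppose that $\CC$ is properly refined by a nontrivial invariant partition with parameters $c_1,\ell_1$, and write $c=c_1d_1$. Then $x_1=(d_1-1)/\theta$ is a positive integer, and
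\[
\ell=\ell_1+x_1c_1=x_1+1+d_1(\ell_1-1).
\]
So $h\leq\ell_1(x_1+1)\approx c/\theta^2$, and $x\geq\ell/h\gtrsim\theta$. Hence $d\gtrsim\theta^2$. Also $c_1,d_1>\theta$, so $v\gtrsim\theta^4$, contrary to \eqref{eq:est}. As $\CC$ was arbitrary, $L$ and $D$ are primitive.

Both groups are $\rho$-divisible of degree $\ll\rho^3$, and we apply the O'Nan--Scott theorem. If such a group preserves a product structure $\Sigma^s$ with $s\geq2$, then $\rho$ divides $s(|\Sigma|-1)$. So $|\Sigma|\gtrsim\rho$ and $s=2$, which excludes twisted wreath type.

In a diagonal action with socle $T^s$, the integer $\rho$ divides $s(|T|-1)$, so $s\leq3$. It also divides $s!\,|{\rm Aut}(T)|$, so it is negligible, which is false. The same argument excludes a diagonal component of a product action. Lemma~\ref{prod} finishes the proof.
\end{proof}

\section{Preliminary results on groups}\label{groups}

In this section $\rho$ is any integer with $\rho\gg1$, and all permutation domains and modules have size at most $v$. We write $\rho_p$ and $\rho_{p'}$ for the $p$-part and $p'$-part of $\rho$, and $[j]=(q^j-1)/(q-1)$. We use \cite{KL} for orders, minimal indices, multipliers and geometric subgroups of simple groups. We also need the following results.

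\begin{enumerate}[(A)]
\item (Larsen and Pink \cite{LP}.) A finite subgroup of $\GL_f$ in characteristic $p$ has normal subgroups $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ as follows. The index of $\Gamma_1$ is bounded in terms of $f$; $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$; $\Gamma_2/\Gamma_3$ is an abelian $p'$-group; and $\Gamma_3$ is a $p$-group.
\item (Landazuri and Seitz \cite{LS}.) There is $\gamma>0$ such that every nontrivial cross-characteristic projective representation of a simple group of Lie type of rank $f$ over $\F_q$ has degree at least $q^{\gamma f}$.
\item (James \cite{Jam}, Wagner \cite{Wag}.) For large $a$, the only nontrivial irreducible projective module for ${\rm A}_a$ of dimension less than $a^2/4$ is the fully deleted permutation module, of dimension at least $a-2$.
\item (Aschbacher \cite{Asch}, Liebeck \cite{Lie}.) A maximal subgroup of a simple classical group of dimension $f$ over $\F_q$ is geometric, or has socle an alternating group of degree $f+1$ or $f+2$, or has order less than $q^{3f}$ (less than $q^{6f}$ for $\PSU_f(q)$).
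\end{enumerate}

A nonabelian simple group $X$ with a nontrivial action of degree at most $v$ has negligible outer automorphism group and Schur multiplier. Suppose that $X$ is $\rho$-divisible, with stabiliser $M$. For $g\notin M$ the group $C_M(g)$ fixes a second point, so $\rho\leq|g^X|$. Thus
\begin{equation}\label{eq:big}
X={\rm A}_a\text{ with }\rho\leq a^3,\quad\text{or}\quad X\text{ has Lie rank $f$ over $\F_q$ and }\rho\leq q^{O(f)}.
\end{equation}

In the next two lemmas $X$ has Lie type in characteristic $p$ and is $\rho$-divisible of degree $t=|X:M|$. We may assume that either the Lie type is fixed and $q\to\infty$, or the rank tends to infinity and $q$ is negligible. Subgroups are listed up to automorphisms of $X$.

\begin{table}[ht]
\centering
\caption{The actions in Lemmas~\ref{parab} and~\ref{nonparab}. In rows 4--10, $t=Q(\kappa Q-1)/(\kappa-1)\approx Q^2$.}\label{tab}
\smallskip
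\small
\begin{tabular}{|c|l|l|l|l|}
\hline
Row&$X$&$M$&$t$, or $(Q,\kappa)$&$\rho_{p'}$ nearly divides\\
\hline
1&$\PSL_f(q)$, $f\geq3$&$P_1$&$t\approx q^{f-1}$&$[f-1]$\\
2&$\PSL_f(q)$, $f\geq5$&$P_2$&$t\approx q^{2f-4}$&$[f-2]$\\
3&$\POm_{10}^+(q)$&$P_5$&$t\approx q^{10}$&$[5]$\\
\hline
4&$\PSL_f(q)$, $f\geq3$&$\GL_1\times\GL_{f-1}$&$(q^{f-1},q)$&$Q-1$\\
5&$\PSU_f(q)$&$\GU_1\times\GU_{f-1}$&$((-q)^{f-1},-q)$&$Q-1$\\
6&$\PSp_f(q)$, $f\geq6$&$\Sp_2\times\Sp_{f-2}$&$(q^{f-2},q^2)$&$Q-1$\\
7&$\Omega_{2s+1}(q)$, $s\geq1$, $q>2$&${\rm O}^\pm_{2s}$&$(\pm q^s,-1)$&$Q-1$\\
8&$G_2(q)$&$\SL_3^\pm$&$(\pm q^3,-1)$&$Q-1$\\
9&$\POm_{2s}^\pm(q)$, $q\leq3$&${\rm O}_{2s-1}$&$(\pm q^{s-1},q)$&$Q-1$\\
10&$\Sp_{2s}(2)$&${\rm O}_{2s}^\pm$&$(\pm2^s,-1)$ and $(\mp2^{s-1},2)$&$(2^s\mp1)(2^{s-1}\pm1)$\\
\hline
\end{tabular}
\end{table}

Outside rows 1 and 10 of Table~\ref{tab} we have $t\gtrsim\rho_{p'}^2$. In row 7 we identify $\Omega_3(q)$ with $\PSL_2(q)$, and $\Omega_{2s+1}(q)$ with $\Sp_{2s}(q)$ when $q$ is even.

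\begin{lemma}\label{parab}
Suppose that $M$ is parabolic.
\begin{enumerate}[\rm(i)]
\item If $M$ is maximal and $t\ll\rho^3$, then $\rho_{p'}$ is negligible or one of rows 1--3 holds.
\item If $M$ is not maximal and $t\ll\rho^4$, then $X=\PSL_3(q)$, $M$ is a Borel subgroup, and $\rho\mid q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is conjugate to its opposite, then some nontrivial subdegree is a power of $p$, and so is $\rho$. If $M$ is maximal then $\rho_p\leq(t-1)_p$, which by the Bruhat decomposition is the order of the root subgroup at the corresponding node.

(i) Only the following maximal parabolics are not conjugate to their opposites, and for each of them $\rho_p\leq q$.

For $P_i$ in $\PSL_f(q)$ with $i<f/2$, we have $t\approx q^{i(f-i)}$ and there is a subdegree $q[i][f-i]$. So $i$ is bounded. Another subdegree is $q^{i^2}\binom{f-i}{i}_q$, which as a polynomial is coprime to $[i]$. Thus, whether $f$ is fixed or not, $\rho_{p'}$ nearly divides $[f-i]$. Then $\rho\lesssim q^{f-i}$ and $i\leq2$.

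For $P_s$ in $\POm^+_{2s}(q)$ with $s\geq5$ odd, $t\approx q^{s(s-1)/2}$ and some subdegree has $p'$-part $[s]$. So $\rho\lesssim q^s$ and $s=5$.

For $P_1$ in $E_6(q)$, $t\approx q^{16}$ and the subdegrees $q(q^3+1)[8]$ and $q^8(q^4+1)[5]$ give $\rho\lesssim q^5$. For $P_3$, $t\approx q^{25}$ and the subdegree $q(q+1)\binom52_q$ gives $\rho\lesssim q^8$. Both contradict $t\ll\rho^3$.

(ii) Let $M_1,M_2$ be distinct maximal parabolics containing $M$, and let $q_0$ be the smaller order of the two corresponding root subgroups. Since $|M_j:M|>\rho$, part (i) applies to both.

Suppose that $\rho_{p'}\gg1$. Then $M_1$ and $M_2$ belong to the same row, as $[f-1]$ and $[f-2]$ are coprime. But then $M_1\cap M_2$ is conjugate to its opposite, so $\rho$ is a power of $p$, a contradiction. Hence $\rho\approx\rho_p\leq q_0$.

The unipotent radical of $M_1\cap M_2$ has order at least $q_0^4$ unless $X=\PSL_3(q)$. In that case $q$ is a subdegree.
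\end{proof}

\begin{lemma}\label{nonparab}
Suppose that $X$ is the socle of a primitive group of degree $t\ll\rho^3$ and that $M$ is not parabolic. If $X$ is exceptional, suppose also that $|M|\gtrsim t$. Then one of rows 4--10 holds.
\end{lemma}

\begin{proof}
Here $p$ divides $t$, so $p\nmid\rho$. We assume first that $M$ is maximal in $X$. If $X$ is classical, let $V$ be its natural module and $f=\dim V$. Subgroups ${\rm O}_{2s}^\pm(q)$ of $\Sp_{2s}(q)$, $q$ even, have
\[
t-1=(q^s\mp1)(q^s\pm2)/2
\]
and a subdegree $(q^s\mp1)(q^{s-1}\pm1)$. They give rows 7 and 10, and we set them aside.

\medskip\noindent\fbox{Unbounded rank}\quad
By \eqref{eq:big}, $t\leq q^{O(f)}$. So by (D), $M$ is the stabiliser of a nondegenerate subspace $W$ of bounded dimension $i$, or of a nonsingular point $W$, and $t\approx|V|^i$.

Consider the graphs of the rank one linear maps $W\to W^\perp$ with totally singular image. They form an $M$-invariant set of subspaces isometric to $W$. Hence $\rho$ nearly divides the number $\nu\approx|V|$ of singular points of $W^\perp$, and $i\leq2$. In the symplectic case this is row 6.

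In the unitary and orthogonal cases $\nu$ is, up to a negligible factor, a product of two integers $q^j\pm1$, each $\approx|V|^{1/2}$. Modulo each of them, $t$ is congruent to a fraction with numerator and denominator $q^{O(1)}$. Unless this fraction equals $1$, that integer has negligible greatest common divisor with $t-1$.

The order formulae show that the value $1$ occurs at most once. Indeed, for one of the two factors the value is as follows.
\begin{itemize}
\item Unitary groups: $q(q-1)$ if $i=1$, and $q^2(q^2-q+1)$ if $i=2$.
\item Orthogonal groups, $f$ odd (so $q$ is odd): $q(q\pm1)/2$.
\item Orthogonal groups, $f$ even, $i=2$: $q^2(q^2+1)/2$ or $q^2(q-1)^2/2$.
\item Orthogonal groups, $f$ even, $i=1$: $(q+1)/\gcd(2,q-1)$. The other factor gives the value $(q-1)/\gcd(2,q-1)$, which forces $q\leq3$.
\end{itemize}
Thus $\rho\lesssim|V|^{1/2}$, so $i=1$, and we obtain rows 5, 7 and 9.

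\medskip\noindent\fbox{Fixed Lie type}\quad
If $X$ is exceptional then $|M|^2\gtrsim|X|$, so $M$ is listed in \cite[Theorem 5]{AB}, which gives the maximal subgroups with $|M|^3\geq|X|$. In particular $X$ is not a Suzuki or Ree group.

Let $\pi$ be a prime dividing $\rho$, and let $e$ be the order of $q$ modulo $\pi$ (modulo $4$ if $\pi=2$). Let $T_e$ be a Sylow $\Phi_e$-torus \cite[Chapter 25]{MT}. By the order formula, the Sylow $\pi$-subgroup $P$ of $T_e\cap X$ has index at most a constant $C$ in a Sylow $\pi$-subgroup of $X$. We may take the latter inside $M$. Its orbits on the remaining points then have length at least $\rho_\pi$. So if $\rho_\pi>C$, then $P$ fixes exactly one point, and $N_X(T_e)\leq M$.

Let $\EE$ be the set of integers $e$ arising from such primes. It is nonempty, and $\rho$ nearly divides a product of powers of the $\Phi_e(q)$ with $e\in\EE$.

In particular $M$ contains a maximal torus. As $q\to\infty$, the lists of maximal subgroups show that $M$ normalises a reductive subgroup of maximal rank. So $t=t(q)$, where $t(y)$ is a rational multiple of $y^aF(y)$ and $F$ is a product of cyclotomic polynomials of total degree $a$. Since $t(1/y)=\pm y^{-3a}t(y)$, any product of cyclotomic polynomials dividing $t(y)-1$ also divides the squarefree polynomial $y^{3a}\mp1$.

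Now $\rho\mid t-1$, so we may discard from $\EE$ each $e$ with $\Phi_e\nmid t(y)-1$. Then each $e\in\EE$ satisfies $e\mid6a$ and $\Phi_e\nmid t(y)$, and $\rho$ nearly divides $\prod_{e\in\EE}\Phi_e(q)$. Writing $\varphi(\EE)=\sum_{e\in\EE}\varphi(e)$, the assumption $t\ll\rho^3$ gives
\begin{equation}\label{eq:deg}
2a<3\varphi(\EE).
\end{equation}

\emph{Exceptional groups.} Apart from row 8, the candidates are as follows. In the first column we also use $t=q^8(q^8+q^4+1)\equiv3\pmod{q^4-1}$.
\begin{center}\small
\begin{tabular}{|c|ccccccc|}
\hline
$X$&$F_4$&$F_4$&$F_4$&$E_6^\pm$&$E_7$&$E_7$&$E_8$\\
$M$&$B_4$&$D_4$&${}^3D_4$&$D_5^\pm T_1$&$E_6^\pm T_1$&$D_6A_1$&$E_7A_1$\\
$2a$&16&24&24&32&54&64&112\\
$\EE\subseteq$&8&1,2,4&3,6,12&1,2,4,8&1,3,9 or 2,6,18&1,2,4,5,8,10&1,2,7,9,14,18\\
\hline
\end{tabular}
\end{center}
None of them satisfies \eqref{eq:deg}.

\emph{Classical groups.} For $e\in\EE$ write $V=V_0\oplus[V,T_e]$, where $V_0$ is the fixed space of $T_e$. Then $\dim V_0\leq f/2$, and $M$ contains the derived classical group on $V_0$.

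Suppose that $M$ stabilises a nondegenerate $i$-space, with $i\leq f/2$. The only proper nonzero nondegenerate subspaces invariant under $N_X(T_e)$ are $V_0$ and $[V,T_e]$, so $\dim[V,T_e]=f-i$. Hence $\Phi_e$ divides $q^{f-i}-(-1)^{f-i}$, $q^{f-i}-1$ or $q^{(f-i)/2}\mp1$ in the unitary, symplectic or orthogonal case, where $\pm$ is the type of $[V,T_e]$. Also $2a=2i(f-i)$, $i(f-i)$ or $i(f-i)$ respectively. So \eqref{eq:deg} leaves only rows 5, 6 and 7. (For ${\rm O}^+_i\times{\rm O}^-_i$ with $i\geq4$ both signs may occur, but $2a=i^2$ and $\varphi(\EE)\leq i$.)

Otherwise $M$ is imprimitive or of field extension type. Suppose that $X=\POm^\pm_{2s}(q)$ and $M$ has type $\GL_s^\pm(q)$. By triality we may assume $s\geq5$. Then $\dim V_0\leq2$. For $\GL_s$ each $e\in\EE$ is odd, since $y^j+1$ divides $t(y)$ for $1\leq j<s$, and it divides $s$ or $s-1$. So $\varphi(\EE)\leq3(s-1)/2$, while $2a=s(s-1)$, contrary to \eqref{eq:deg}. For $\GU_s$ replace $q$ by $-q$.

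In all other cases a nonzero $V_0$ would have dimension at least $2$, and at least $4$ if $X$ is orthogonal. It would inherit the decomposition or field structure preserved by $M$, which the derived classical group on $V_0$ does not preserve. So $V_0=0$. We conclude that:
\begin{itemize}
\item for orthogonal groups, $\varphi(\EE)\leq f/2$ and $2a\geq f^2/4$;
\item for linear and unitary groups, $\varphi(\EE)\leq f$ and $2a\geq f^2/2$;
\item for symplectic groups, $\varphi(\EE)\leq f$ and $2a\geq f^2/4$.
\end{itemize}
So \eqref{eq:deg} leaves only linear and unitary groups with $f\leq5$, and symplectic groups with $f\leq10$.

The case $\PSL_2(q)$ gives row 7. Torus normalisers in $\PSL_f^\pm(q)$ with $f\geq3$ have $2a=f(f-1)$ and $\varphi(\EE)\leq f-1$. The other subgroups of $\PSL_4^\pm(q)$ and $\PSp_4(q)$ are reducible in $\POm_6^\pm(q)$ and $\Omega_5(q)$, and have been treated. For $\PSp_6(q)$ we have $2a=12$ and $\varphi(\EE)\leq4$. For $\PSp_{10}(q)$ we have $2a\geq30$. For $\PSp_8(q)$ we have $2a\geq16$, and $\varphi(\EE)\leq4$ unless $8\in\EE$. In that event $M$ has type $\Sp_4(q^2)$ and $t=q^8(q^2-1)(q^6-1)/2$, so $\EE=\{8\}$. Thus \eqref{eq:deg} fails in these cases.

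\medskip
Finally suppose that $M$ lies properly in a maximal subgroup $\widetilde M$ of $X$. Then $|X:\widetilde M|\ll\rho^2$. By what we have proved and Lemma~\ref{parab}, $\widetilde M$ is in row 1 or row 10. Row 10 is impossible as $\Out(X)=1$ there. In row 1, $M$ is reducible and not parabolic, so it is the stabiliser of a complementary point and hyperplane. This is row 4.
\end{proof}

\begin{lemma}\label{small}
Let $X=\PSL_f(q)$ with $f\geq3$, and let $H<X$ satisfy $O_p(H)=1$ and $|X:H|\ll q^{3f-5}$. Then either $f=4$ and $H$ contains $\PSp_4(q)$, or $H$ has a normal subgroup $\SL_{f-1}(q)$ fixing a point and a complementary hyperplane.
\end{lemma}

\begin{proof}
By (D) and the orders of the geometric subgroups (see also \cite{AB} for small $f$), irreducible maximal subgroups have index $\gtrsim q^{3f-5}$, except for those of type $\Sp_4(q)$. Proper subgroups of $\PSp_4(q)$ have index $\gtrsim q^3$, which gives the first alternative.

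So let $H\leq P_i$. As $H$ meets the unipotent radical trivially, $|X:H|\geq q^{2i(f-i)}$. Hence $i\in\{1,f-1\}$, and the image of $H$ in the Levi factor has index $\ll q^{f-3}$. Thus $f\geq4$ and this image contains $\SL_{f-1}(q)$. The first cohomology of $\SL_{f-1}(q)$ on its natural module vanishes for $f\geq4$ and $(f,q)\ne(4,2)$, see \cite{JP}. The result follows.
\end{proof}

\begin{lemma}\label{linear}
Let $A$ be an irreducible linear group on an $\F_p$-space $V$ with $|V|\ll\rho^3$, and suppose that $\rho$ divides the length of every orbit on $V\setminus\{0\}$. Then $A$ has a normal subgroup $Z\circ E$ of negligible index, where $Z$ is its centre and $E$ is a central product of $O(\log\log v)$ quasisimple groups of Lie type in characteristic $p$. Moreover:
\begin{enumerate}[\rm(i)]
\item if $|Z|\gg1$, then $A$ embeds in $\GamL_f(q)\wr{\rm S}_2$, with $f$ bounded and $q$ a power of $p$;
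\item if $|V|\ll\rho^2$, then $V=\F_q^f$ and $A\leq\GamL_f(q)$, where $Z$ is the group of scalars in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ permutes the $j\geq2$ summands of a decomposition of $V$, then $\rho$ divides $j(|V|^{1/j}-1)$. So $j=2$, and this does not occur if $|V|\ll\rho^2$. In this case $A\leq A_1\wr{\rm S}_2$ with $A_1$ primitive, and the result for $A$ follows from that for $A_1$ by intersecting with the product of two copies of $Z\circ E$. So assume that $A$ is primitive.

Let $Z$ be a maximal abelian normal subgroup. It spans a field $\F_q$; let $f$ be the dimension of $V$ over $\F_q$, so that $f\leq\log_2v$. Then $A^*=C_A(Z)$ has negligible index. By the standard structure of primitive linear groups (see \cite[Section 4]{GMP}), the generalised Fitting subgroup $F^*(A^*)$ is a central product of $F(A^*)$ and at most $\log_2f$ components, and $|F(A^*):Z|\leq f^2$. Counting outer automorphisms gives
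\[
|A^*:F^*(A^*)|\leq\exp\bigl(O((\log\log v)^2)\bigr),
\]
which is negligible. By (B), the components that are neither alternating nor of Lie type in characteristic $p$ have negligible total order.

If the alternating components have total order $\gg1$, then one of them has degree $a\geq(\log v)^{1-o(1)}$. By (C) it is the only such component, and $V$ is a sum of copies of its fully deleted permutation module. For a $3$-cycle $g$ the space $[V,g]$ then has negligible size $|V|^{O(1/a)}$. The union of these spaces over all $3$-cycles is $A$-invariant and of negligible size, contrary to $\rho\gg1$.

So we may take $E$ to be the product of the components of Lie type in characteristic $p$. Finally, $|Z|\gg1$ implies that $q\gg1$, so that $f$ is bounded.
\end{proof}

\begin{lemma}\label{torus}
Let $E$ be a direct product of boundedly many simple groups of Lie type of bounded rank in characteristic $p$, and let $J\leq E$. Let $\tau(J)$ be the product of the orders of those composition factors of $J$ that are neither of order $p$ nor of Lie type in characteristic $p$. Then $\tau(J)=O(|E:J|)$.
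\end{lemma}

\begin{proof}
Filtering $J$ by the direct factors, we may assume that $E$ is simple and $J\neq E$. Let the maximal tori of $E$ have order $O(q^s)$, where $s$ is the untwisted rank. By (A) and the Schur--Zassenhaus theorem, $\tau(J)=O(|J_0|)$ for some abelian $p'$-subgroup $J_0$. Such a subgroup normalises a maximal torus, so $\tau(J)=O(q^s)$. On the other hand, every proper subgroup of $E$ has index at least a constant multiple of $q^s$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We assume Hypothesis~\ref{hyp}, and $\rho$ again has its meaning from Section~\ref{designs}. When we apply Section~\ref{groups} to the socle of an almost simple group, we divide $\rho$ by a negligible factor; this affects none of the estimates. By \eqref{eq:supp}, the assumption $|M|\gtrsim t$ of Lemma~\ref{nonparab} always holds for $D$.

We begin with two propositions in which the parts and the quotient have the same characteristic.

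\begin{proposition}\label{sameprime}
The integers $c$ and $d$ are not both powers of the same prime $p$.
\end{proposition}

\begin{proof}
Otherwise write $c=q^i$ and $d=q^j$ with $\gcd(i,j)=1$. Then $\rho\mid q-1$, so $i+j\leq3$ by \eqref{eq:est}. By Lemma~\ref{par}(v), $\la\geq\sigma m/\gcd(m,\rho)$.

If $(i,j)=(1,2)$, then $x=(\ell-1)(q+1)$. So $\gcd(m,\rho)$ divides $3\ell-2$ by Lemma~\ref{par}(iv). As $\ell\approx q/\theta\ll q^{1/4}$, we get $\la\gtrsim q^2/\ell\gg\sqrt v$, a contradiction.

If $(i,j)=(2,1)$, then $\ell=1+x(q+1)$ is coprime to $x$, so $\ell\mid c$. But no power of $p$ strictly between $q$ and $q^2$ is $1$ modulo $q+1$.

If $i=j=1$, then $x=\ell-1$ and again $\ell\mid c$. Write $c=q_0^s$ and $\ell=q_0^{s'}$ with $\gcd(s,s')=1$, so that $\sigma=(\ell-1)/(q_0-1)$. Now $\gcd(m,\rho)$ divides both $2\ell-1$ and $q_0^s-1$, and hence divides $2^s-1$. If $s$ is bounded, this gives $\la\gtrsim m$. If $s\to\infty$, then $q_0$ is negligible and $\sigma\gtrsim\ell$, so again $\la\gtrsim m$. As $m\approx\sqrt v$, this contradicts Hypothesis~\ref{hyp}.
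\end{proof}

\begin{proposition}\label{samechar}
Suppose that $c$ is a power of $p$ and that $X=\soc(D)$ has Lie type in characteristic $p$. Then $K=1$, and it is not the case that row 1 holds with $c=q^{f-1}$.
\end{proposition}

\begin{proof}
Assume that $K\neq1$, or that row 1 holds with $c=q^{f-1}$. Since $\rho\mid c-1$ we have $p\nmid\rho$. So by Lemmas~\ref{parab} and~\ref{nonparab} the action of $X$ on $\CC$ is in Table~\ref{tab}.

\medskip\noindent\emph{Claim 1:} Outside row 1 we may assume that $c=Q$, where in rows 2 and 3 we put $Q=q^{f-2}$ and $Q=q^5$.

\smallskip\noindent\emph{Proof of claim:}
Write $c=p^e$. In row 10 we have $e=O(s)$, and $\gcd(e,2s)\gcd(e,2s-2)\leq2e$. So $c-1$ has negligible greatest common divisor with one of $2^s\mp1$ and $2^{s-1}\pm1$. We choose the pair $(Q,\kappa)$ corresponding to the other.

Now in all of rows 2--10, $\rho$ nearly divides $Q-1$ and $d\approx Q^2\gtrsim\rho^2$. Hence $c\ll\rho^2$, that is, $\gcd(c-1,Q-1)\gg\sqrt c$. As $\pm Q$ is a power of $p$, this forces $Q$ to be a positive power of $c$. Finally $Q^2\approx d\ll c^3$, so $Q=c$. This proves the claim.

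\medskip\noindent\fbox{Rows 4--10}\quad
Here
\[
x=\frac{(\ell-1)(d-1)}{Q-1}=\ell-1+\kappa jQ,\qquad\text{where }j=\frac{\ell-1}{\kappa-1}.
\]
The number $2j$ is an integer, because $\kappa-1$ is coprime to $p$ or equals $-2$. Also $0<\kappa j<2\ell$ and $|j|<\ell$.

As $Q\equiv1\pmod\rho$, Lemma~\ref{par}(iv) shows that $\gcd(m,\rho)$ divides $2(2\ell-1+\kappa j)$. Since $p\nmid m$, the integer $\gcd(m,d)$ divides $\kappa Q-1$. It also divides $x+1$, and hence it divides $2(\ell+j)\neq0$. Thus both greatest common divisors are $O(\ell)$, and $\la\gtrsim d/\ell^2$ by Lemma~\ref{par}(v).

By Lemma~\ref{par}(iii) we also have $\la\gtrsim\ell^2d/c$. Multiplying gives $\la^2\gtrsim d^2/c\approx v$, a contradiction.

\medskip\noindent\fbox{Rows 1--3}\quad
Let $H=X\cap D_S$. It is intransitive on $\CC$, since $n\geq1$. As $p\nmid m$, the normal subgroup $O_p(H)$ of $D_S$ fixes $S$ pointwise. In these actions no nontrivial element fixes more than half of the points \cite[Theorem 1]{GM}, so $O_p(H)=1$.

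If $K\neq1$, then $K$ is transitive on each part, and $|X:H|\leq b_1\lesssim\la\theta\ll\rho^3$ by \eqref{eq:supp} and \eqref{eq:est}. If row 1 holds with $c=q^{f-1}$, then $|X:H|\leq b\ll\rho^2\sqrt v\lesssim q^{3f-5}$.

In row 3 we thus have $|X:H|\ll q^{12}$. The maximal subgroups of such index are $P_1,P_4,P_5$ and the stabilisers of nonsingular points. A subgroup of one of these parabolics with $O_p=1$ has index at least $q^{16}$. So $H$ has index $\ll q^3$ in the stabiliser of a nonsingular point, and hence contains $\Omega_9(q)$. This group is transitive on $\CC$, a contradiction.

In rows 1 and 2, Lemma~\ref{small} applies. As $\PSp_4(q)$ is transitive on projective points, $D_S$ normalises a subgroup $\SL_{f-1}(q)$ and fixes a point and a complementary hyperplane. Since $m>d/2$, the set $S$ consists of all the points or lines that neither contain this point nor lie in this hyperplane. Recall that $m-1$ is divisible by $c/h$, a power of $p$ with $c/h\gtrsim\theta\gg1$.

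In row 1, $m-1=q^{f-1}-2$ has $p$-part at most $2$, a contradiction. In row 2, $m=(q^{f-1}-1)(q^{f-2}-1)/(q-1)$, so $(q-1)(m-1)\equiv2-q\pmod c$. This forces $q=2$. Then $n/d=(2^{f-1}+4)/(2^{f+1}-2)$ tends to $1/4$ from above. So $\ell\leq3$ and $x=d-1-\ell n\approx d$, contrary to $\theta\gg1$.
\end{proof}

We now distinguish three cases according to the minimal normal subgroups of $G$, and obtain a contradiction in each.

\bigskip\noindent\fbox{Case 1: every minimal normal subgroup of $G$ is transitive}

\smallskip
Then $K=1$ and $G\cong D$. The socle of an affine $D$ would be intransitive on $\PP$, so $G$ is almost simple, with transitive socle $X$. Replace $\rho$ by $\rho/\gcd(\rho,|G:X|)$, so that $X$ is $\rho$-divisible on $\PP$.

If $X={\rm A}_a$, then $v\leq a^{O(1)}$ by \eqref{eq:big}. By \cite[Theorem 5.2A]{DM}, $X_\al$ lies between the pointwise and setwise stabilisers of a set of bounded size. Its index in the setwise stabiliser is bounded and is $1$ modulo $\rho$, so equals $1$. Then $X$ is primitive, a contradiction. So $X$ has Lie type, in characteristic $p$ say.

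Suppose that $p\mid\rho$. Then a Sylow $p$-subgroup of $X$ fixes exactly one point, so $X_\al$ is parabolic. By Lemma~\ref{parab}(ii), $X=\PSL_3(q)$ and $\PP$ is the set of flags of ${\rm PG}(2,q)$. As $G$ is imprimitive, it contains no duality and preserves both natural partitions. We have $\theta\lesssim q$ and $b\ll q^{7/2}$.

Irreducible proper subgroups of $X$ have index $\gtrsim q^4$, so by duality we may assume that $X_B$ fixes a line. Take $\CC$ to be the partition indexed by the projective points, so that $c=q+1$ and $d=q^2+q+1$. The index of $X_B$ in the line stabiliser is $\ll q^{3/2}$, so $X_B$ contains a group of order $\gg q^{1/2}$ of elations with that axis. This group is semiregular on $S$, so $k_p\gg q^{1/2}$. But
\[
k=(\ell-1)(q+1)^2+\ell\equiv2\ell-1\pmod q
\]
and $\ell\ll q^{1/4}$, a contradiction.

Hence $p\nmid\rho$, and the action on $\CC$ is in Table~\ref{tab} with $M=X_\Delta$. The group $M^\Delta$ contains $\soc(L)$.

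Suppose that $L$ is affine. Then $\soc(L)$ is an abelian chief factor of $G_\Delta$ within $M$, on which $G_\Delta$ induces a group of order $\gg1$. In each row, $M/O_p(M)$ has a characteristic subgroup of negligible index which is a central product of an abelian group and quasisimple groups. So this chief factor lies in $O_p(M)$. Thus one of rows 1--3 holds, and $c=|O_p(M)|\approx d$. Row 1 contradicts Proposition~\ref{samechar}, while rows 2 and 3 give $v\gtrsim\rho^4$.

If $L$ is of product type, then $c\gtrsim\rho^2$, so $d\ll\rho^2$ and row 1 or row 10 holds. But there $M$ has only one nonabelian composition factor.

So $L$ is almost simple, and its socle is a composition factor of $M$. This is a classical group in characteristic $p$, so its action on $\Delta$ is also in Table~\ref{tab}. As $v\ll\rho^4$, one of the two actions is in row 1 or row 10. We go through the possibilities.
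\begin{itemize}
\item $\CC$ is in row 1. Then $\soc(L)=\PSL_{f-1}(q)$ and $\rho$ nearly divides $[f-1]$. If $\Delta$ is in row 1 or 4, then $\rho$ nearly divides $q^{f-2}-1$ and is negligible. If $\Delta$ is in row 2, or $f=3$ and $\Delta$ is in row 7, then $\rho\lesssim q$ and $v\gtrsim q^4$.
\item $\Delta$ is in row 1, with $\soc(L)=\PSL_{f'}(q)$, so $\rho$ nearly divides $[f'-1]$. If $\CC$ is in row 2, 3 or 4, then $\rho$ nearly divides $q^{f'}-1$ and is negligible. If $\CC$ is in row 7, then $f'=4$, $\rho\lesssim q^2$ and $v\approx q^9$. If $\CC$ is in row 8, then $f'=3$, $\rho\lesssim q$ and $v\approx q^8$.
\item $\CC$ is in row 10. Then $\Delta$ is in row 9, so $\rho\lesssim2^s$ and $v\approx2^{4s}$.
\item $\Delta$ is in row 10. Then $\CC$ is in row 6 or 9, so $\rho$ nearly divides $2^{2s}-1$ as well as $(2^s\mp1)(2^{s-1}\pm1)$. Thus $\rho\lesssim2^s$, while $v\gtrsim2^{4s}$.
\end{itemize}
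Each of these contradicts $v\ll\rho^4$.

\bigskip\noindent\fbox{Case 2: $G$ has an intransitive nonabelian minimal normal subgroup $N$}

\smallskip
Let $\CC$ be the set of $N$-orbits, and write $N=T^s$ with $T$ simple. By Lemma~\ref{types}, $N^\Delta=\soc(L)$, so the set $I_\Delta$ of simple factors acting nontrivially on $\Delta$ has size $1$ or $2$. As $D$ is primitive, the sets $I_\Delta$ are all equal or all distinct.

If they are distinct, then $d\leq s^2$, and each factor lies in at most $2d/s$ of them. So a support contains more than $s/8$ parts with pairwise disjoint sets $I_\Delta$. The group $N_B$ is intransitive on each of these parts. Thus $b\geq|N:N_B|\geq2^{s/8}$, contrary to \eqref{eq:est}.

Hence $N\cong\soc(L)$, and $NC_G(N)$ has negligible index in $G$. Every nontrivial invariant partition has more than $\rho$ parts, so $NC_G(N)$ is transitive. Therefore $C_G(N)$ is transitive on $\CC$. Since $\soc(L)$ has trivial centraliser in ${\rm Sym}(\Delta)$, the $C_G(N)$-orbits form a partition $\CC'$ as in Lemma~\ref{grid}, with $D'\cong L$. Now $z\leq|L:\soc(L)|$ is negligible, contrary to \eqref{eq:z}.

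\bigskip\noindent\fbox{Case 3: $G$ has an intransitive abelian minimal normal subgroup}

\smallskip
Let $\CC$ be the set of its orbits. Then $L$ is affine, $c$ is a power of a prime $p$, and $K\neq1$. By Propositions~\ref{sameprime} and~\ref{samechar}, $\soc(D)$ is either an elementary abelian $\pi$-group $T$ with $\pi\neq p$, or a simple group $X$ not of Lie type in characteristic $p$. Let $N$ be the group of all elements of $K$ that induce a translation on every part. It is a nontrivial elementary abelian normal $p$-subgroup of $G$.

\medskip\noindent\emph{Claim 2:} $N$ acts regularly on each part.

\smallskip\noindent\emph{Proof of claim:}
Let $y$ be a nontrivial translation of a part $\Delta$. Exactly $c\la$ flags $(\al,B)$ with $\al\in\Delta$ have $\al^y\in B$. So $B\cap\Delta$ is $y$-invariant for at most a proportion $1/\theta$ of the blocks meeting $\Delta$. Hence it fails to be $y$-invariant for at least a quarter of all blocks.

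There are fewer than $v$ pairs $(\Delta,y)$. So there are $O(\log v)$ blocks whose stabilisers in $N$ intersect trivially. Thus $\dim_{\F_p}N=O(\log^2v)$.

Each $N^\Delta$ is a semisimple $K$-module by Clifford's theorem, and hence so is $N$. The group $D=G/K$ acts by conjugation on the $\F_p$-space ${\rm End}_K(N)$, which has negligible dimension. If $\soc(D)=X$, then $X$ acts trivially on it, by \eqref{eq:big}, (B) and (C).

If $\soc(D)=T$, note that a $\pi'$-subgroup of $D_\Delta$ fixes a nontrivial character of $T$ if and only if it fixes a nonzero vector. Applying this to Sylow subgroups of stabilisers, we see that $\rho$ divides the length of every $D$-orbit on nontrivial characters of $T$. So $T$ too acts trivially on ${\rm End}_K(N)$.

Every $K$-submodule of $N$ is the image of an idempotent of ${\rm End}_K(N)$, so it is fixed by $\soc(D)$. In particular the kernel of $N$ on $\Delta$ does not depend on $\Delta$, and is trivial. This proves the claim.

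\medskip\noindent\emph{Claim 3:} $\soc(D)=T$, and $G$ has a normal subgroup $N\times T$ that is regular on $\PP$.

\smallskip\noindent\emph{Proof of claim:}
We have $C_G(N)\cap K=N$. Suppose that $C_G(N)=N$. Then Lemma~\ref{linear} applies to $G/N$ acting on $N$, and the image of $Z\circ E$ in $D$ has negligible index and contains $\soc(D)$. If $\soc(D)=X$, then $X$ has Lie type in characteristic $p$. If $\soc(D)=T$, then $T$ is central in this image, so $|D:T|$ is negligible. Both are false.

Hence $C_G(N)$ contains a normal subgroup $J$ of $G$ with $N\leq Z(J)$ and $J/N\cong\soc(D)$. If $\soc(D)=T$, then $J=N\times T$ by coprimality, as required.

Suppose that $\soc(D)=X$. The derived group $J'$ is quasisimple, and $J'\cap N$ is a $G$-invariant subgroup of $N$ of negligible order, so it is trivial. Thus $J'\cong X$ is a minimal normal subgroup of $G$, and it is transitive by Case 2. Now $K$ centralises $J'$, so $K$ is semiregular and $K=N$. Then $G/C_G(N)$ is a quotient of $D/X$ and has negligible order. This is impossible, as its orbits on $N\setminus\{1\}$ have length at least $\rho$. This proves the claim.

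\medskip
The $T$-orbits now form a partition $\CC'$ as in Lemma~\ref{grid}, with $D'=N\rtimes A'$ and $D=T\rtimes A$. The roles of the two partitions are symmetric, so assume that $d\leq c$. Then $d\ll\theta^2$. Let $Z'\circ E'\trianglelefteq A'$ and $Z\circ E\trianglelefteq A$ be given by Lemma~\ref{linear}. By part (ii) of that lemma, $Z$ consists of scalars.

The integer $z$ is the order of a common quotient of $A'$ and $A$. Only finitely many simple groups have Lie type in two characteristics. So $z\lesssim|Z|$ and $z\lesssim|Z'|$. By \eqref{eq:z}, Lemma~\ref{linear}(i) applies to both $A$ and $A'$.

\medskip\noindent\emph{Claim 4:} $n=1$ and $|H|\lesssim d$, where $H$ is as in Lemma~\ref{grid}.

\smallskip\noindent\emph{Proof of claim:}
Put $W=H\cap T$ and $w=|W|$. Let $\overline H$ be the image of $H$ in $A$, and put $Z_1=\overline H\cap Z$. Then
\[
|D:H|=(d/w)\,|Z:Z_1|\,|A:\overline HZ|.
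\]

By Lemma~\ref{par}(v) for $\CC'$, the prime $\pi$ does not divide $m'$. So Lemma~\ref{grid} gives $|Y|_{\pi'}\gtrsim\theta$. The group $Y$ is a section of $D'$, so by (A) its composition factors of Lie type in characteristic $\pi$ have bounded total order. It is also a quotient of $H$. Applying Lemma~\ref{torus} to the intersection of $\overline HZ/Z$ with $EZ/Z$, we obtain
\[
\theta\lesssim|Y|_{\pi'}\lesssim|Z_1|\,|A:\overline HZ| .
\]
Lemma~\ref{grid} and $z\lesssim|Z|$ now give
\[
\la\theta^2\approx b\gtrsim c\cdot\frac dw\cdot\frac{|Z|}{|Z_1|}\cdot\frac{\theta}{|Z_1|}\cdot\frac{\theta}{|Z|}=c\,\theta^2\,\frac{d}{w|Z_1|^2}.
\]
Since $c\geq\sqrt v\gg\la$, it follows that $|Z_1|^2\gg d/w$.

Let $\F_{q_0}$ be the field spanned by $Z_1$. Then $W$ is a proper $\F_{q_0}$-subspace of $T$ and $d/w<q_0^2$, so $d/w=q_0$. Also $W$ is semiregular on $S$, so $w\leq\gcd(m,d)\leq x+1\ll\sqrt d$. Hence $w<q_0$, and so $w=1$ and $q_0=d$.

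Thus $A\leq\GamL_1(d)$ and $|H|\lesssim d$. The nontrivial normal $\pi'$-subgroup $Z_1$ of $H\cong\overline H$ fixes a unique element of $\CC=\F_d$. So we may assume that $H$ fixes $0$.

The set $S$ is then a union of $j\leq\log_2d$ of the $i$ cosets of $Z_1$ in $\F_d^*$, and $i<2j$. If $j<i$, then
\[
x=(d-1)\frac{i-\ell(i-j)}{i}-\ell>0 .
\]
So $\ell<i$ and $x\approx d$, contrary to $\theta\gg1$. Hence $j=i$ and $n=1$. This proves the claim.

\medskip
Now $\ell=d-1-x\approx d$ and $c\approx d\theta$. The powers $h$ and $c/h$ of $p$ divide $d-1-x$ and $m-1=d-2$ respectively, so the smaller of them divides $x-1$. But $c/h\geq c/\ell\approx\theta$ and $h\geq c/d\approx\theta$, while $x\approx d/\theta\ll\theta$. Therefore $x=1$. By Lemma~\ref{par}(i), applied to both partitions,
\[
\ell=q,\qquad c=q^2,\qquad d=q+2,\qquad m'=q(q+1)/2
\]
for some power $q$ of $p$.

The order of $H'$ is divisible by $m'$, and so $H'$ acts irreducibly on $N$. For $q\neq p$ this follows from Zsigmondy's theorem. For $q=p$ it holds because a reducible subgroup of $\GL_2(p)$ has order dividing $p(p-1)^2$. As $H'$ is intransitive on $\CC'$, we get $H'\cap N=1$ and $O_p(H')=1$. Also $H'$ is faithful on $S'$, since $m'>c/2$.

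Its normal subgroup $R'$ has order $|H'|/|Y|\geq m'/|H|\gtrsim q$. By Lemma~\ref{grid}, the $R'$-orbits in $S'$ have $p$-power length. So $R'$ has no nontrivial normal $p'$-subgroup, and hence $F(R')=1$. Thus $F^*(R')$ is a direct product of nonabelian simple groups, each having a proper subgroup of $p$-power index.

By (A) there are boundedly many of these factors, and each has bounded order or is of Lie type in characteristic $p$. Guralnick's classification of subgroups of prime power index \cite{Gur} shows that only finitely many simple groups of Lie type have a proper subgroup whose index is a power of the defining characteristic. So $|F^*(R')|$ is bounded, and hence so is $|R'|$. This contradicts $|R'|\gtrsim q$.

\medskip
All three cases are impossible, so Hypothesis~\ref{hyp} cannot hold. Hence $v\leq\la^{2+o(1)}$, and then $k<\sqrt{2\la v}\leq\la^{3/2+o(1)}$ by Lemma~\ref{par}(iii). This proves Theorem~\ref{main}. \qed

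\end{document}
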